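\documentclass[pra,12pt,eqsecnum]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Dint}{\mathcal{D}}

\begin{document}
\title{How much influence without interaction \\ comes with nonlinear quantum dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If quantum dynamics is nonlinear, one system can influence another without an interaction. Here it is shown that, for a state-dependent Hamiltonian and ideal operations, this influence is all or nothing. Suppose a finite-dimensional system has any smooth state-dependent Hamiltonian that makes its dynamics nonlinear, and has any correlation with a second system, even a classical one. Then, with a single copy of the pair, the choice of a measurement on the second system conveys a message of any length, with an error probability as small as desired. A time proportional to $n$ is enough to read $n$ bits, and for Lipschitz Hamiltonians that much time is necessary. The reason is that every such dynamics lets the members of any finite set of density matrices be told apart from one copy. The same is proved for pure states and every invertible nonlinear map, with no continuity assumed. An experimental bound on the nonlinearity limits the rate of the influence and leaves its amount unlimited.
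\end{abstract}

\maketitle

\section{Introduction}\label{intro}

An experiment that finds no nonlinearity in quantum dynamics leaves room for a small one. Jordan \cite{Jordan10} pointed out that such experiments test a basic premise, that separate systems do not influence each other unless they interact, because linearity can be derived from that premise \cite{Jordan06}. With one nonlinear Hamiltonian for a spin $1/2$, he showed that a mean value in one system can depend on classical correlations with another, and that with entanglement this dependence becomes Gisin's signal \cite{Gisin90}. One might hope that a small nonlinearity, or a weak correlation, would allow only a small violation of the premise.

The general theorems do not settle this. They say that nonlinear dynamics and a suitable entangled state make some probability depend on the choice of a distant measurement \cite{Gisin89,SBG,BassiHejazi}; see Ref.~\cite{BEH} for a recent analysis. They do not say how much can be learned about that choice.

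More is known about telling states apart. The idea that nonlinearity makes the space of mixtures classical is old \cite{HaagBannier,Bugajski}. Mielnik \cite{Mielnik} showed that a nonlinear homeomorphism, combined with unitary operations, can move two pure states close to any two others. Abrams and Lloyd \cite{AbramsLloyd} found that two pure states can be separated exponentially fast. Childs and Young \cite{ChildsYoung} found the optimal separation time for a family of qubit models, and Bao, Bouland and S.~P. Jordan \cite{BBJ} proved exponential separation for general differentiable maps of pure states. Geller \cite{Geller} treated pairs of mixed qubit states in particular models, and specially designed Hamiltonians have recently been used to find the label of a state one bit per run \cite{GOA}. Many bits can be obtained from a single system if there are closed timelike curves \cite{BHW}, if the Born rule is changed \cite{Aaronson}, or if a device that displays the state is postulated \cite{Kent}.

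Here we show that nothing so special is needed. Every smooth state-dependent Hamiltonian that gives nonlinear dynamics in finite dimension allows any finite number of states, pure or mixed, to be distinguished from one copy. It follows that every correlated state, entangled or not, carries messages of unlimited length. We find exactly how well two kinds of correlation can be distinguished, and find the time needed for a message up to a constant factor. To our knowledge these results are new.

The assumptions are stated in Sec.~\ref{background}, and Sec.~\ref{linear} recalls what they give for linear dynamics. The basic result is stated in Sec.~\ref{nonlinear}, where Jordan's example shows the idea. It is proved in three steps, in Secs.~\ref{stretch}, \ref{fold} and \ref{read}. The consequences for correlations are drawn in Sec.~\ref{any}, and the matching bound on the time is in Sec.~\ref{time}. Section~\ref{pure} gives results that need no dynamics for mixed states. Section~\ref{comments} discusses what this means for experiments and what is left open.

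\section{Background}\label{background}

Consider two separate systems $S$ and $R$, with no interaction between them. Except in Sec.~\ref{pure}, the Hilbert space of $S$ has finite dimension $d\geq2$. We work in the framework of Ref.~\cite{Jordan10}, where the dynamics is changed only by letting the Hamiltonian depend on the state,
\begin{equation}\label{motion}
i\frac{d\rho}{dt}=[H(\rho),\rho].
\end{equation}
We assume that $H(\rho)$ is Hermitian and is twice continuously differentiable, or $C^2$, on the set $\Dint$ of invertible density matrices. This includes all Hamiltonians that are smooth functions of mean values, such as the example of Weinberg's theory \cite{Weinberg} used by Jordan. It also includes lattice versions of the logarithmic equation of Bialynicki-Birula and Mycielski \cite{BBM}.

Let $F$ be the map that Eq.~(\ref{motion}) produces in a time $\tau>0$. It does not change eigenvalues, and it is a $C^2$ diffeomorphism of $\Dint$. We call the dynamics nonlinear if, for some $\tau$, this map is not the restriction of a linear map. We fix such a $\tau$.

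Measurements follow the usual rules. The $\rho$ in $H(\rho)$ is the reduced density matrix of $S$, given the results of the measurements that have been made. Thus a mixture over measurement results evolves term by term, and a reduced density matrix evolves as a whole \cite{Bona}. As in Ref.~\cite{Jordan10}, the nonlinear dynamics starts after the measurement on $R$, and we may wait until light has had time to travel from $R$ to $S$.

We assume that ordinary linear operations can be made on $S$ in a negligible time. One kind is a measurement with operators $M_i$, which gives the result $i$ with probability $p_i=\Tr[M_i\rho M_i^\dagger]$ and leaves the state $M_i\rho M_i^\dagger/p_i$. The other kind is a channel, a completely positive trace-preserving linear map. It is made by coupling $S$ to a fresh auxiliary system that is then put aside and never measured.

A \emph{procedure} is a finite succession of these operations and uses of $F$, applied to one copy of $S$. Its settings may depend on earlier results and on random numbers drawn beforehand. Its \emph{record} is the list of settings and results.

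We write $\|\cdot\|_1$ for the trace norm and $\|\cdot\|$ for the operator norm. The letters $c$ and $C$ stand for positive constants that may change from line to line.

\section{What linear dynamics allows}\label{linear}

Suppose $F$ is linear. The probability that a procedure ends with the answer $j$ is then $\Tr[E_j\rho]$, with positive operators $E_j$ whose sum is $1$. If $S$ is in one of $N$ equally likely states $\rho_j$, the probability of naming the right one is
\begin{equation}
\frac1N\sum_j\Tr[E_j\rho_j]\leq\frac1N\sum_j\Tr E_j=\frac dN .
\end{equation}

Suppose $S$ and $R$ have the joint density matrix $\Pi$, and a measurement on $R$ leaves $S$ in the state $\rho_i$ with probability $p_i$. The probability of the answer $j$ is
\begin{equation}
\sum_ip_i\Tr[E_j\rho_i]=\Tr[E_j\,\Tr_R\Pi].
\end{equation}
Neither the correlations nor the choice of measurement appears on the right.

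\section{Nonlinear dynamics}\label{nonlinear}

Both limits are removed by any nonlinearity. The basic result is the following.

\begin{quote}
\textbf{(A)} \emph{Suppose the dynamics (\ref{motion}) is nonlinear. There is a constant $C_F$, depending only on $F$, with this property. Given $0<\eta<1$ and $N\geq2$ density matrices with $\|\rho_i-\rho_j\|_1\geq\delta>0$ for $i\neq j$, there is a procedure that uses $F$ at most
\begin{equation}\label{cost}
C_F\ln\frac{2N}{\delta\eta}
\end{equation}
times and, for every $j$, gives the answer $j$ with probability at least $1-\eta$ when it is applied to one copy of $\rho_j$.}
\end{quote}

The idea can be seen in Jordan's example, a spin $1/2$ with Pauli matrices $\Sigma_1,\Sigma_2,\Sigma_3$ and
\begin{equation}\label{spin}
H=\epsilon\langle\Sigma_3\rangle\Sigma_3 .
\end{equation}
Suppose $\langle\Sigma_3\rangle$ is an unknown number $z$. A channel can change the three mean values to $\frac12(\cos\phi,\sin\phi,z)$, for any $\phi$ we choose. The spin then precesses with frequency $\epsilon z$, so
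\begin{equation}
\langle\Sigma_2\rangle(t)=\tfrac12\sin(\phi+\epsilon tz).
\end{equation}
A rotation makes this the new value of $\langle\Sigma_3\rangle$. When $\epsilon t$ is large, the range of $z$ has been stretched and folded back into itself. If this is repeated with random settings, two different starting values soon move apart and are apart much of the time afterward. A weak measurement in each round collects a little evidence about which value it was, and there is no limit on the number of rounds.

For a general $H$ we have no solution to work with. The nonlinearity might be confined to a small set of mixed states. We have to show that stretching and folding can always be produced, and that the evidence does accumulate.

\section{Stretching}\label{stretch}

Let $\omega=1/d$ be the completely mixed state. Differences of density matrices lie in the space of traceless Hermitian matrices $X$, which has real dimension $m=d^2-1$. We use orthonormal coordinates in it, with length $|X|$, and write $D$ for a derivative. Since $\omega$ commutes with everything, linearizing Eq.~(\ref{motion}) at $\omega$ gives
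\begin{equation}\label{center}
F(\omega)=\omega,\qquad DF(\omega)X=UXU^\dagger,\qquad U=e^{-i\tau H(\omega)} .
\end{equation}

Let $W$ range over all finite compositions of copies of $F$ and of channels that map $\Dint$ into itself, including the identity. We show that \emph{if $F$ is nonlinear, the derivatives $DW(\omega)$ are unbounded.}

Suppose they are bounded. We will show that
\begin{equation}
G(\rho)=U^\dagger F(\rho)U
\end{equation}
is the identity map, so that $F$ is linear. This $G$ is one of the maps $W$. It has $G(\omega)=\omega$ and $DG(\omega)=1$. For $0<\lambda<1/d$, it maps the compact convex set $K_\lambda$ of density matrices with $\rho\geq\lambda1$ onto itself.

Define
\begin{equation}
\nu_\rho(X)=\sup_W\|DW(\rho)X\|_1\ \geq\ \|X\|_1 .
\end{equation}
Suppose $\rho$ and $\sigma$ are in $\Dint$ and $\sigma\geq w\rho$, with $0<w<1$. Then
\begin{equation}
Y\mapsto wY+(\sigma-w\rho)\Tr Y
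\end{equation}
is a channel. It maps $\Dint$ into itself, takes $\rho$ to $\sigma$, and multiplies traceless matrices by $w$. Putting it ahead of each $W$ gives
\begin{equation}\label{compare}
w\,\nu_\sigma(X)\leq\nu_\rho(X).
\end{equation}
With $\rho=\omega$, this shows that every $\nu_\sigma$ is finite, so it is a norm. Let $B_\sigma$ be its closed unit ball. For $\rho$ and $\sigma$ in $K_\lambda$ with $0<\|\rho-\sigma\|_1<\lambda$, we can use Eq.~(\ref{compare}) in both directions to get
\begin{equation}\label{balls}
wB_\rho\subset B_\sigma\subset w^{-1}B_\rho,\qquad w=1-\|\rho-\sigma\|_1/\lambda .
\end{equation}

Next we see that $G$ preserves these norms. Putting $G$ ahead of each $W$ shows that $DG(\rho)B_\rho\subset B_{G(\rho)}$, so
\begin{equation}
\frac{|\det DG(\rho)|}{\vol\,B_{G(\rho)}}\leq\frac1{\vol\,B_\rho}.
\end{equation}
Both sides are continuous, by Eq.~(\ref{balls}). They have the same integral over each $K_\lambda$, by a change of variables. Therefore they are equal. Nested convex bodies with the same volume coincide, so $DG(\rho)B_\rho=B_{G(\rho)}$.

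We pass from the norms to a Riemannian metric $g$ with the Binet--Legendre construction \cite{MT},
\begin{equation}
Q_\rho=\frac1{\vol\,B_\rho}\int_{B_\rho}XX^T\,dX,\qquad g_\rho(X,Y)=X^TQ_\rho^{-1}Y ,
\end{equation}
where $X$ and $Y$ are columns of coordinates. Equation~(\ref{balls}) gives $w^{2m+2}Q_\rho\leq Q_\sigma\leq w^{-2m-2}Q_\rho$. Hence on $K_\lambda$ the metric is bounded above and below and is a Lipschitz function of $\rho$. Since $DG$ maps ball onto ball, $Q_{G(\rho)}=DG(\rho)\,Q_\rho\,DG(\rho)^T$. Thus every iterate $J=G^n$ satisfies
\begin{equation}\label{isometry}
g_{J(\rho)}\big(DJ(\rho)X,DJ(\rho)Y\big)=g_\rho(X,Y).
\end{equation}
In particular, $DJ$ and its inverse are bounded on $K_\lambda$, independently of $n$.

The second derivatives are bounded too, by the calculation that gives the Christoffel symbols (compare Ref.~\cite{CalabiHartman}). Fix $\rho$ in the interior of $K_\lambda$. By Eq.~(\ref{isometry}) and the Lipschitz bounds for $g$ and $J$,
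\begin{equation}
\big|g_{J(\rho)}\big(DJ(\sigma)X,DJ(\sigma)Y\big)-g_\rho(X,Y)\big|\leq C|\sigma-\rho||X||Y|
\end{equation}
for $\sigma$ in $K_\lambda$, with $C$ independent of $n$ and $\rho$. Let
\begin{equation}
\Gamma(V,X,Y)=g_{J(\rho)}\big(D^2J(\rho)(V,X),DJ(\rho)Y\big).
\end{equation}
Differentiating at $\sigma=\rho$ in the direction $V$ gives $|\Gamma(V,X,Y)+\Gamma(V,Y,X)|\leq C|V||X||Y|$. Because $\Gamma$ is symmetric in its first two arguments,
\begin{eqnarray}
2\Gamma(V,X,Y)&=&[\Gamma(V,X,Y)+\Gamma(V,Y,X)]+[\Gamma(X,V,Y)+\Gamma(X,Y,V)]\nonumber\\
&&-\,[\Gamma(Y,V,X)+\Gamma(Y,X,V)] .
\end{eqnarray}
So $\Gamma$ is bounded, and $D^2G^n$ is bounded in the interior of $K_\lambda$, independently of $n$.

The last step is an iteration argument of the kind used for H.~Cartan's uniqueness theorem. Let $\Omega$ be the set of $\rho$ in $\Dint$ where $G(\rho)=\rho$ and $DG(\rho)=1$. It is closed in $\Dint$ and contains $\omega$. At a point of $\Omega$, every $DG^n$ is $1$. By the bound on second derivatives, there is a ball around that point on which $\|DG^n-1\|\leq1/2$ for all $n$. Take $\sigma$ so close to the center that $\sigma$ and $G(\sigma)$ are both in the ball, and let $X=G(\sigma)-\sigma$. Then
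\begin{equation}
|G^{n+1}(\sigma)-G^n(\sigma)-X|\leq|X|/2
\end{equation}
for every $n$. Adding these gives $|G^n(\sigma)-\sigma|\geq n|X|/2$. Since $\Dint$ is bounded, $X=0$. Thus $G$ is the identity near each point of $\Omega$, and $\Omega$ is open. Since $\Dint$ is connected, $\Omega=\Dint$, as we wanted to show.

A channel can only shrink differences between states. With the help of any nonlinear $F$, a small difference can be enlarged by as large a factor as we like.

\section{Folding}\label{fold}

Suppose from now on that $F$ is nonlinear. Choose orthonormal vectors $|1\rangle$ and $|2\rangle$, and let $Z=|1\rangle\langle1|-|2\rangle\langle2|$. We say $S$ stores the number $z$, between $-1$ and $1$, when its state is
\begin{equation}
\varrho(z)=\frac{1+z}2|1\rangle\langle1|+\frac{1-z}2|2\rangle\langle2| .
\end{equation}
If $\sigma\pm X$ are in $\Dint$, the channel
\begin{equation}
Y\mapsto\langle1|Y|1\rangle(\sigma+X)+(\Tr Y-\langle1|Y|1\rangle)(\sigma-X)
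\end{equation}
takes $\varrho(z)$ to $\sigma+zX$. If $A$ is Hermitian and $\|A\|\leq1$, then $\rho\mapsto\varrho(\Tr[A\rho])$ is also a channel. So we can replace a stored $z$ with
\begin{equation}\label{realize}
f(z)=\Tr[A\,W(\sigma+zX)] .
\end{equation}
We call these functions, and compositions of them, \emph{realizable}. We include $\alpha z+\beta$ for $|\alpha|+|\beta|\leq1$, which needs only the second channel, with $A=\alpha Z+\beta1$. Realizable functions are $C^2$ on $[-1,1]$, and in realizing them $F$ acts only on invertible states.

We need two of them. The first is an amplifier $a$, with
\begin{equation}
a(0)=0,\qquad a'(0)=2 .
\end{equation}
By Sec.~\ref{stretch} there are $W$ and $X$ with $\omega\pm X$ in $\Dint$ and $\|DW(\omega)X\|_1=4$. Let $A_0$ be the sign of the traceless matrix $DW(\omega)X$. Then Eq.~(\ref{realize}), with $\sigma=\omega$ and $A=(A_0-\Tr[A_0W(\omega)]1)/2$, gives $a$.

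The second is a function $q$ with
\begin{equation}\label{square}
q(0)=q'(0)=0,\qquad q''(0)=2q_2>0 .
\end{equation}
Consider the curves $F(\omega+uX)$, with $X\neq0$ and $u$ as the parameter. Their velocities never vanish. If their accelerations were always parallel to their velocities, they would be straight. By Eq.~(\ref{center}) they would have the form $\omega+\varphi(u)UXU^\dagger$ with $\varphi'(0)=1$. Since $F$ preserves $\Tr(\rho-\omega)^2$, we would have $\varphi(u)^2=u^2$, so $\varphi(u)=u$, and $F$ would be linear. Therefore there are $\sigma$ and $X$ for which $D^2F(\sigma)(X,X)$ is not a multiple of $DF(\sigma)X$. Choose $A$ to have a positive trace inner product with the former and zero inner product with the latter. Add a multiple of $1$ to make $\Tr[AF(\sigma)]=0$, and scale $A$ and $X$ down as needed. Then Eq.~(\ref{realize}), with $W=F$, gives $q$.

For small stored numbers, these two functions do arithmetic almost exactly. Write $z=\kappa x$. Call a polynomial $P$ \emph{attainable} if there are realizable functions $f_\kappa$, for small $\kappa>0$, such that
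\begin{equation}\label{attain}
f_\kappa(\kappa x)/\kappa\to P(x)\qquad\mbox{as }\kappa\to0,
\end{equation}
together with the first and second derivatives, uniformly on bounded intervals. By the chain rule, a composition of attainable polynomials is attainable.

Following Koenigs' method of linearization \cite{Milnor}, let $h_n(y)$ be the result of applying $a$ a total of $n$ times to $2^{-n}y$. Then $h_n(\kappa x)/\kappa$ is the composition of the maps
\begin{equation}
\varphi_j(x)=\frac{a(\kappa_jx)}{2\kappa_j},\qquad\kappa_j=2^{j-n}\kappa,\qquad j=0,\dots,n-1 .
\end{equation}
They have $\varphi_j(0)=0$, $\varphi_j'(0)=1$ and $|\varphi_j''|\leq M\kappa_j/2$, where $M=\max|a''|$. For $|x|\leq2L$ and $\kappa$ small, it follows that $|\varphi_j(x)-x|\leq ML^2\kappa_j$ and $|\varphi_j'(x)-1|\leq ML\kappa_j$. The sum of the $\kappa_j$ is less than $\kappa$. So if we start with $|x|\leq L$ and $ML\kappa\leq1$, all the intermediate values stay in $[-2L,2L]$. By the chain rule, $h_n(\kappa x)/\kappa-x$ and its first two derivatives are $O(\kappa)$ on $[-L,L]$, \emph{uniformly in $n$}.

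We are therefore free to choose $n$ large enough, for each $\kappa$, that
\begin{equation}
h_n(\alpha z+\beta\kappa)\qquad\mbox{and}\qquad h_n\big(q(z)/(q_2\kappa)\big)
\end{equation}
are realizable. The first shows that $\alpha x+\beta$ is attainable for all real $\alpha$ and $\beta$. The second, with Eq.~(\ref{square}), shows that $x^2$ is attainable. Hence $2x^2-1$ is attainable. So are its iterates, the Chebyshev polynomials $T_k(\cos\vartheta)=\cos k\vartheta$ with $k$ a power of $2$.

Let $T(x)=f_\kappa(\kappa x)/\kappa$ be the approximation (\ref{attain}) to $T_k$. Draw $\alpha$ uniformly from $[1/24,1/12]$ and, independently, $\beta$ uniformly from $[-1/4,1/4]$. Write $\E$ for the average, and let $s=1/4$. For $x\neq y$ in $[-3,3]$, the numbers $u=\alpha x+\beta$ and $v=\alpha y+\beta$ are in the interval $I=[-1/2,1/2]$. We show that $k$, and then $\kappa\leq1/4$, can be fixed so that $T$ maps $I$ into $[-2,2]$ and
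\begin{equation}\label{repel}
\E\,|T(u)-T(v)|^{-s}\leq\tfrac14|x-y|^{-s}+C .
\end{equation}

The condition on the range holds for small $\kappa$, because $|T_k|\leq1$ on $I$. Since $|T_k'(\cos\vartheta)|\geq k|\sin k\vartheta|$,
\begin{equation}
\int_I|T_k'(v)|^{-s}dv\leq k^{-s}\int_0^\pi(\sin\vartheta)^{-s}d\vartheta\leq\frac{\pi k^{-s}}{1-s}<5k^{-s}.
\end{equation}
The zeros of $T_k'$ are simple. For all functions $\varphi$ close enough to $T_k'$ on $I$, in value and first derivative, the set where $|\varphi|\leq\zeta$ therefore has length at most $C\zeta$, with one constant $C$. The functions $|\varphi|^{-s}$ are then uniformly integrable, and $\int_I|\varphi|^{-s}\leq5k^{-s}$ when $\varphi$ is close enough. For small $\kappa$ and some $h_0>0$, this applies to all the difference quotients
\begin{equation}
\varphi(v)=\frac{T(v+h)-T(v)}h=\int_0^1T'(v+\chi h)\,d\chi,\qquad0<|h|\leq h_0 .
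\end{equation}

Suppose $|x-y|\leq h_0$. For each $\alpha$, the difference $h=u-v$ is fixed, $|x-y|/24\leq|h|\leq h_0$, and $v$ has probability density at most $2$. The left side of Eq.~(\ref{repel}) is then at most $10(24/k)^s|x-y|^{-s}$. We choose $k$ at the start so that $10(24/k)^s\leq1/4$.

Suppose $|x-y|>h_0$. Then $(u,v)$ has probability density at most $48/h_0$ on $I\times I$. For small $\kappa$, $T'$ and $T''$ have no common zero in $I$, so the set of $u$ in $I$ where $|T(u)-T(v)|\leq\zeta$ has length at most $C\sqrt\zeta$, uniformly in $v$. Since $s<1/2$, the average is bounded by a constant. This proves Eq.~(\ref{repel}).

The function $T$ is now fixed. It takes a fixed number of uses of $F$ and does not depend on the states to be distinguished.

\section{Reading}\label{read}

We put the last step in a form that can be used again in Sec.~\ref{pure}. Consider states labeled by points of a bounded metric space. A \emph{round} is a measurement, with probabilities $p_i(x)$ for the state $x$, followed by an operation with random settings that are independent of everything earlier. Take two states $x$ and $y$ at a distance $r>0$. Let $r'$ be their distance after a round that has the same result and settings for both. Suppose there are $s>0$ and $0<\gamma<1$ such that, for all such pairs,
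\begin{eqnarray}
\sum_i\sqrt{p_i(x)p_i(y)}&\leq&1-cr^2,\label{learn}\\
\E\,r'^{\,-s}&\leq&\gamma r^{-s}+C\quad\mbox{for each result }i.\label{drift}
\end{eqnarray}
Conditions like Eq.~(\ref{drift}) are familiar for the motion of two points in a random flow \cite{BS,DKK}.

Let $O_n(x,y)$ be the overlap of the records after $n$ rounds. It is the sum of $\sqrt{P_xP_y}$ over the sequences of results, averaged over the settings, where $P_x$ is the probability of the sequence for the initial state $x$. Then $O_0=1$ and $O_{n+1}=\mathcal KO_n$, where
\begin{equation}
(\mathcal KV)(x,y)=\sum_i\sqrt{p_i(x)p_i(y)}\ \E\,V(x',y')
\end{equation}
and the primes denote the states after the round. Take $V=1+\xi r^{-s}$ with $0<\xi<1$. Equations~(\ref{learn}) and (\ref{drift}) give
\begin{equation}
\mathcal KV\leq(1-cr^2)(1+\xi\gamma r^{-s}+\xi C).
\end{equation}
Choose $\gamma'$ between $\gamma$ and $1$, and $r_0>0$ so small that $(\gamma'-\gamma)r_0^{-s}\geq C+1$. Then
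\begin{equation}
\mathcal KV\leq\left\{\begin{array}{ll}(1-\xi)+\gamma'\xi r^{-s},&\quad r\leq r_0,\\ (1-cr_0^2)(1+\xi C)\,V,&\quad r>r_0.\end{array}\right.
\end{equation}
For small $\xi$, both are at most $\theta V$ with some $\theta<1$. Since $\mathcal K$ preserves inequalities and $O_0\leq V$, we have $O_n\leq\theta^n(1+r^{-s})$.

Given $N$ possible initial states with distances at least $r_{\min}$, choose the one that makes the record most probable. A record that leads from $x$ to the wrong choice $y$ has $P_x\leq\sqrt{P_xP_y}$. This gives the usual Bhattacharyya bound on the probability of error,
\begin{equation}\label{error}
\sum_{y\neq x}O_n(x,y)\leq N\theta^n(1+r_{\min}^{-s}).
\end{equation}

Now let $S$ store $\kappa x$, with $x$ in $[-2,2]$ and $r=|x-y|$. Use the measurement
\begin{equation}\label{weak}
M_\pm=\sqrt{(1\pm bZ)/2}
\end{equation}
with $b=\kappa^2$. It has $p_\pm(x)=(1\pm\kappa^3x)/2$. Since
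\begin{equation}\label{hellinger}
1-\sum_i\sqrt{p_i(x)p_i(y)}=\frac12\sum_i\Big(\sqrt{p_i(x)}-\sqrt{p_i(y)}\Big)^2\geq\frac18\sum_i\big(p_i(x)-p_i(y)\big)^2,
\end{equation}
Eq.~(\ref{learn}) holds with $c=\kappa^6/16$. The measurement changes $x$ to $(x\pm\kappa)/(1\pm\kappa^3x)$. For $\kappa\leq1/4$, this is in $[-3,3]$ and its derivative is more than $1/2$. Complete the round by applying $z\mapsto\alpha z+\beta\kappa$, with fresh random $\alpha$ and $\beta$, and then $f_\kappa$. The new $x$ is in $[-2,2]$ again. Equation~(\ref{repel}) gives Eq.~(\ref{drift}) with $\gamma=2^s/4<1$.

It remains to turn the states $\rho_j$ into stored numbers. Draw a Hermitian $A$ uniformly from the ball $\Tr A^2\leq1$. For $i\neq j$, the number $\Tr[A(\rho_i-\rho_j)]$ has probability density at most $C/\delta$, with $C$ depending only on $d$. There are fewer than $N^2$ pairs, so for some $A$ the numbers $x_j=\Tr[A\rho_j]$ are all at least $c\delta/N^2$ apart. Begin the procedure with the channel $\rho\mapsto\varrho(\kappa\Tr[A\rho])$. By Eq.~(\ref{error}), a number of rounds proportional to $\ln[2N/(\delta\eta)]$ makes the probability of error at most $\eta$. This completes the proof of (A). No feedback is used; all the settings can be drawn in advance.

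\section{With any correlations}\label{any}

Consider a state of $S$ and $R$ combined, and a measurement on $R$ with finitely many results. Together they define a \emph{situation}, in which $S$ is left in one of finitely many states $\rho$, with probabilities $\mu(\rho)$. The observer at $S$ is not told the result. We can now say exactly how different two situations can look.

\begin{quote}
\textbf{(B)} \emph{Suppose the dynamics (\ref{motion}) is nonlinear. For two situations $\mu$ and $\mu'$, the supremum over procedures of the difference between the two probabilities of an answer is
\begin{equation}\label{tv}
\frac12\sum_\rho|\mu(\rho)-\mu'(\rho)| .
\end{equation}}
\end{quote}

Indeed, the probability of an answer is $\sum_\rho\mu(\rho)P_\rho$ with $0\leq P_\rho\leq1$, so the difference is no more than (\ref{tv}). To come within $2\eta$ of it, use (A) to identify the state among all those that occur in either situation, and answer yes when $\mu(\rho)>\mu'(\rho)$.

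The quantity (\ref{tv}) does not depend on $H$. In each comparison made in Ref.~\cite{Jordan10}, between no correlations and classical correlations, between two classical correlations, or between two measurements on an entangled state, the two situations have no state of $S$ in common. Then (\ref{tv}) is $1$. What appeared there as a change in a mean value, for one Hamiltonian, can be seen almost with certainty in one run, for every nonlinear Hamiltonian.

There is also no need to stop at two situations, or to have entanglement for a signal.

\begin{quote}
\textbf{(C)} \emph{Suppose the dynamics (\ref{motion}) is nonlinear and the density matrix $\Pi$ for $S$ and $R$ is not a product. For every $n\geq1$ and $0<\eta<1$, the choice of a two-outcome measurement on $R$, with one copy of $\Pi$, conveys $n$ bits to $S$ with probability of error at most $\eta$. The number of uses of $F$ is at most
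\begin{equation}\label{bits}
C_F'\Big(n+\ln\frac1{\eta\|\Delta\|_1}\Big),
\end{equation}
where $C_F'$ depends only on $F$, and $\Delta\neq0$, defined below, depends only on $\Pi$.}
\end{quote}

Let $\rho=\Tr_R\Pi$. Since $\Pi$ is not a product, there is a bounded Hermitian operator $\Lambda$ for $R$ with $\Tr_R[\Pi\Lambda]\neq\rho\,\Tr[\Pi\Lambda]$. By subtracting its mean value and scaling, we can arrange that
\begin{equation}
\|\Lambda\|\leq1,\qquad\Tr[\Pi\Lambda]=0,\qquad\Delta=\Tr_R[\Pi\Lambda]\neq0 .
\end{equation}
Let $N=2^n$. To send the message $j$, from $1$ to $N$, make the measurement on $R$ with operators $\sqrt{(1\pm j\Lambda/N)/2}$. Each result has probability $1/2$, and $S$ is left in the state
\begin{equation}
\rho\pm\frac jN\Delta .
\end{equation}
These $2N$ states are at least $\|\Delta\|_1/N$ apart, and each of them determines $j$. Since $\|\Delta\|_1\leq1$, Eq.~(\ref{cost}) gives Eq.~(\ref{bits}).

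For example, take two spins in the classically correlated state in which both are up or both are down, each with probability $1/2$. An ordinary spin measurement on $R$, along an axis whose polar angle has cosine $j/N$, leaves $S$ with $\langle\Sigma_3\rangle=\pm j/N$. One shared random bit is enough to carry all $n$ bits of $j$.

If $\Pi$ is a product, no measurement on $R$ changes the state of $S$. If the dynamics is linear, Sec.~\ref{linear} applies. In those two cases nothing can be sent. In every other case there is no limit.

\section{The time it takes}\label{time}

The growth of Eq.~(\ref{bits}) in proportion to $n$ cannot be improved. For this we allow the observer more freedom. Operations can be made at any times, and $S$ can be entangled with a finite-dimensional memory that obeys linear quantum mechanics. Between operations, the joint state evolves with the Hamiltonian $H(\rho)\otimes1$, where $\rho$ is the reduced state of $S$.

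\begin{quote}
\textbf{(D)} \emph{Suppose $\|H(\rho)-H(\sigma)\|\leq\ell\|\rho-\sigma\|_1$ for all density matrices. If $2^n$ equally likely messages, sent by measurements on $R$, can be read from one copy of $S$ in a time $t$ with probability of success at least $1/2$, then
\begin{equation}\label{converse}
n\leq2+(d^2-1)\Big(\log_29+\frac{4\ell t}{\ln2}\Big).
\end{equation}}
\end{quote}

We extend the Lipschitz argument that Childs and Young \cite{ChildsYoung} used for two pure states. Follow two initial states along the same record. Let $Y$ and $Y'$ be the resulting joint states multiplied by the probabilities of the record so far, and let $\rho$ and $\rho'$ be the normalized reduced states of $S$. Between operations,
\begin{equation}
i\frac d{dt}(Y-Y')=[H(\rho),Y-Y']+[H(\rho)-H(\rho'),Y'] .
\end{equation}
The first term generates a unitary motion, which does not change the trace norm. The second has trace norm at most
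\begin{equation}\label{growth}
2\ell\|\rho-\rho'\|_1\Tr Y'\leq2\ell\big(|\Tr Y-\Tr Y'|+\|Y-Y'\|_1\big)\leq4\ell\|Y-Y'\|_1 .
\end{equation}
(If $Y$ or $Y'$ is zero, $\|Y-Y'\|_1$ is constant.) A linear operation does not increase the sum of $\|Y-Y'\|_1$ over its results. By induction on the number of operations, the probabilities of the final answers $j$, for initial states $\rho$ and $\sigma$, satisfy
\begin{equation}\label{lipschitz}
\sum_j|P_\rho(j)-P_\sigma(j)|\leq e^{4\ell t}\|\rho-\sigma\|_1 .
\end{equation}

Let $\zeta=e^{-4\ell t}/2$, and take a maximal set of density matrices $\sigma_i$ that are more than $\zeta$ apart in trace norm. All density matrices are within distance $2$ of $\omega$, so a comparison of volumes shows that the set has $L\leq(1+4/\zeta)^m\leq(9e^{4\ell t})^m$ members. Every $\rho$ is within $\zeta$ of one of them, so $P_\rho(j)\leq\frac14+\sum_iP_{\sigma_i}(j)$. Whatever states the messages produce, the average probability of success is at most $\frac14+2^{-n}L$. This gives Eq.~(\ref{converse}).

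Consider $H=\epsilon H_1(\rho)$, with a fixed $H_1$ that satisfies the assumptions of (C) and (D), as in Eq.~(\ref{spin}). Changing $\epsilon>0$ only rescales the time. For a fixed correlated state and fixed $\eta\leq1/2$, the shortest time for reading $n$ bits therefore lies between $cn/\epsilon$ and $Cn/\epsilon$ when $n$ is large, with $c$ and $C$ independent of $n$ and $\epsilon$.

\section{With pure states only}\label{pure}

How a nonlinear Schr\"odinger equation should be extended to mixed states, or to parts of entangled systems, is a matter of dispute \cite{BEH,BBJ}. Suppose now that $F$ is only a map of pure states to pure states. We allow only procedures made of unitary operators, measurements of the form (\ref{weak}), and $F$. Then $S$ is in a pure state whenever $F$ acts, and no extension is needed. We call $F$ nonlinear if it is not given by a unitary or antiunitary operator. The distance between states is the angle $r=\arccos|\langle\psi|\phi\rangle|$.

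\begin{quote}
\textbf{(E)} \emph{Suppose $F$ is nonlinear and one-to-one. If the dimension is infinite, suppose it is also onto. No continuity is assumed. Then the members of any finite set of pure states can be identified from one copy with arbitrarily small probability of error. If the dimension is finite and $F$ is a $C^1$ diffeomorphism that preserves the unitarily invariant volume, a bound of the form (\ref{cost}) holds, with $\delta$ the smallest angle between the states.}
\end{quote}

The last condition is met in Weinberg's theory with a smooth energy function, because the motion of pure states there is a Hamiltonian flow.

We use a theorem of Mori and \v Semrl \cite[Corollary~1.2 and Theorem~1.4]{MoriSemrl}. A map of the pure states into themselves that increases no distance is given by a unitary or antiunitary operator if it is onto, or if it is one-to-one and the dimension is finite. So $F$ takes some pair at an angle $r_1$ to a pair at an angle $r_2>r_1$. Cut a shortest path between the two states into $k$ equal parts. By the triangle inequality, the ends of one of the parts are taken to an angle at least $r_2/k$. Thus $F$ increases the angle for pairs that are arbitrarily close together.

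Any pair at an angle $r$ can be written as
\begin{equation}
\cos\chi|1\rangle+\sin\chi|2\rangle,\qquad\sin\chi|1\rangle+\cos\chi|2\rangle,\qquad\chi=\frac\pi4-\frac r2,
\end{equation}
with suitable phases and orthonormal vectors. Make the measurement (\ref{weak}) for these vectors, with $0<b<1$. The probabilities are $(1\pm b\sin r)/2$ for the first state and $(1\mp b\sin r)/2$ for the second. Their overlap $O$, and the angle $r'$ after either result, are given by
\begin{equation}\label{trade}
O=\sqrt{1-b^2\sin^2r},\qquad\cos r'=\frac{\cos r}O .
\end{equation}
If $r=\pi/2$, one measurement with $b$ near $1$ makes $O$ as small as we like. If $r<\pi/2$, we can choose $b$ to get any $r'$ between $0$ and $r$, and then $O=\cos r/\cos r'<1$.

This gives a test between any two states. Reduce their angle to that of a closer pair whose angle $F$ increases. Move them onto that pair with a unitary operator, apply $F$, and measure to bring the angle back. Repeat this cycle. Each cycle multiplies the overlap of the records by the same number less than $1$. If the states are ever orthogonal, finish with one measurement instead. Either way, choosing the more probable state has as small a probability of error as we like.

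Every step of the test is one-to-one on all pure states, because $F$ is one-to-one and $M_\pm$ are invertible. So if there are $N$ candidates, they remain distinct throughout, and the record tells us what each has become. Test two of them and discard the loser. Test two of those that remain, in their present form, and continue until one is left. Make each test have probability of error at most $\eta/N$ for both of the candidates in it. The true candidate can be discarded only in a test in which it takes part, so it survives with probability at least $1-\eta$. This proves the first part of (E).

For the second part we use Sec.~\ref{read}, with $s=1$. A round consists of a Haar-random unitary operator, the measurement (\ref{weak}) with a small fixed $b$, another Haar-random unitary operator, and $F$. The first unitary operator is counted as part of the result of the measurement. The Haar average of $(p_\pm(x)-p_\pm(y))^2$ is a positive multiple of $b^2\sin^2r$, so Eq.~(\ref{hellinger}) gives Eq.~(\ref{learn}).

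That randomly rotated volume-preserving maps expand on average is known from dynamical systems \cite{LSSW}; here is the form we need. The pure states form a manifold of real dimension $m'=2d-2\geq2$. For a linear map $A$ of $\mathbb R^{m'}$ with $|\det A|=1$, the average of $|Av|^{-m'}$ over unit vectors $v$ is $1$, as one sees by computing the volume of the inverse image of the unit ball in polar coordinates. By Jensen's inequality, the average of $|Av|^{-1}$ is at most $1$, with equality only if $A$ is orthogonal. By Wigner's theorem, $F$ is not an isometry, so $DF$ fails to be orthogonal on an open set. The average $\gamma_0$ of $|DF\,v|^{-1}$ over all points and unit tangent vectors is therefore less than $1$.

The unitary group acts transitively on the unit tangent vectors. So, for a random unitary operator followed by $F$, the average of $r/r'$ tends to $\gamma_0$ as $r\to0$. When $r$ is bounded away from zero, so is $r'$. Hence $\E\,r'^{\,-1}\leq\gamma_1r^{-1}+C$ with $\gamma_1<1$. The measurement changes angles by factors that tend uniformly to $1$ as $b\to0$. For small $b$, Eq.~(\ref{drift}) thus holds for the whole round, and Eq.~(\ref{error}) completes the proof.

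Suppose $S$ and $R$ are in any entangled pure state with a finite Schmidt decomposition. A measurement on $R$, in an orthonormal basis for the support of its state, leaves $S$ in a pure state. That state is related to the basis vector found by a fixed one-to-one antilinear map. Rotate one basis through the angles $j\chi_0/2^n$, for $j=1,\dots,2^n$, with a small fixed $\chi_0$ and a generator that has none of the basis vectors as an eigenvector. The states of $S$ produced by these $2^n$ measurements are all at least $c2^{-n}$ apart. By (E), one pair again conveys $n$ bits. In the volume-preserving case the number of uses of $F$ is again at most proportional to $n$, for fixed $\eta$.

\section{Comments and questions}\label{comments}

Precision experiments, such as Ref.~\cite{Bollinger}, put upper bounds on a coefficient like $\epsilon$. By (D), a bound of that kind limits the number of bits per second that one system can receive without an interaction. By (C), it does not limit the total. Under our assumptions, the premise that Jordan identified is either exactly true or can be violated by any amount. A smaller nonlinearity makes the wait longer in proportion. A weaker correlation adds only a logarithm to it.

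We have not shown that the signals are faster than light. In Kent's version of nonlinear dynamics \cite{Kent}, a measurement affects the state that enters the dynamics only within its future light cone. Our procedures can be started there, and the message still arrives with no interaction to carry it. Theories in which a measurement on $R$ never changes the state that enters $H$ \cite{Polchinski,KaplanRajendran} are outside our assumptions.

We have assumed ideal operations and a known $F$. The states that carry $n$ bits are exponentially close, so the precision needed grows exponentially with $n$. Enough noise removes the amplification altogether. To see this, take a nonlinear $F$ that satisfies the assumption of (D), and replace it with
\begin{equation}
F_p(\rho)=(1-p)\omega+pF(\rho),\qquad0<p\leq\frac1{1+de^{4\ell\tau}} .
\end{equation}
This map is still nonlinear and one-to-one. Extend it to positive matrices as $Y\mapsto\Tr Y\,F_p(Y/\Tr Y)$. By Eq.~(\ref{growth}), its derivative takes each positive $X$ to a matrix no smaller than $[(1-p)/d-pe^{4\ell\tau}]\Tr X\geq0$. The derivative is thus positive and trace preserving, so it does not increase trace norms of Hermitian matrices. For the procedures of Sec.~\ref{background}, Eq.~(\ref{lipschitz}) then holds without the exponential factor. So (A) does not extend to every nonlinear map that changes eigenvalues.

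What happens between these extremes? How many bits can one pair carry when the noise is weak compared with the nonlinearity? Our constants are far from the best possible, and the argument of Sec.~\ref{stretch} does not give a value for $C_F$. What is the exact rate for the Hamiltonian (\ref{spin})? Could the amplification used here make an experimental search for nonlinearity more sensitive, when the form of the nonlinearity is not known in advance?

\end{document}
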